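\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Bl}{Bl}

\title{Chern numbers and $K$-equivalence modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Chern numbers that are invariant under all birational maps which preserve discrepancies modulo $N$, in every dimension for $N=2$ and in dimension at least $16N$ in general. The elliptic genus of level $N$ is not invariant.
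\end{abstract}

\maketitle

\section{Introduction}

A $K$-equivalence is a birational map of smooth complex projective varieties under which every divisor keeps its discrepancy, as in a flop. The Chern numbers preserved by such maps were determined around 2000. Totaro \cite{To} showed that a Chern number invariant under classical flops is a linear combination of coefficients of the complex elliptic genus of Krichever \cite{Kr} and H\"ohn \cite{Ho}. Borisov--Libgober \cite{BL} and Wang \cite{Wa} proved that this genus is invariant under all $K$-equivalences. At the other extreme, only the multiples of the Todd genus are invariant under all birational maps \cite{Ro}. Here and below, a Chern number is a rational linear combination of the numbers $\int c_{i_1}\cdots c_{i_r}$.

Between these two extremes lie the maps that preserve discrepancies modulo an integer $N\ge 2$. We call them \emph{$K$-equivalences modulo $N$} (Definition \ref{def-KN}). They arise when the canonical class is divisible by $N$, for instance on spin varieties when $N=2$. Every isomorphism in codimension one between such varieties is a $K$-equivalence modulo $N$. So is the blow-up of any smooth variety along a smooth center of codimension $1$ modulo $N$.

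There is a natural candidate for the universal invariant of these maps: Hirzebruch's elliptic genus of level $N$ \cite{Hi}, which for $N=2$ is the Ochanine genus and contains the signature. It is a specialization of the complex elliptic genus, and H\"ohn \cite[Chapter 3]{Ho} proved that it is invariant under the blow-ups just mentioned. One is thus led to ask whether the theorem of Borisov--Libgober and Wang has an analogue of level $N$ and, more generally, which Chern numbers are invariant. H\"ohn's theorem is the closest earlier result that we know; we have not seen the general question treated in print.

In this paper we show that the analogue is false, and we find the invariants. For a rational number $c$, put
\[
\chi(X,K^{c})=\int_X e^{-c\,c_1(X)}\td(X).
\]
Thus $c=0$ gives the Todd genus and $c=1/2$ gives the $\hat A$-genus. In dimension $n$ we have $\chi(X,K^{1-c})=(-1)^n\chi(X,K^c)$.

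\begin{theo}\label{thm-main}
Let $N\ge 2$. The Chern numbers
\[
\chi(X,K^{k/N}),\qquad k=0,1,\dots,N,
\]
are invariant under $K$-equivalence modulo $N$. Suppose that $N=2$ and $n$ is arbitrary, or that $n\ge 16N$. Then every Chern number in dimension $n$ that is invariant under $K$-equivalence modulo $N$ is a linear combination of these.
\end{theo}

For $N=2$ the invariants are therefore the linear combinations of the Todd genus and the $\hat A$-genus. The same proof classifies the invariant genera.

\begin{coro}\label{cor-genus}
A complex-valued genus $\varphi$ is invariant under $K$-equivalence modulo $N$ if and only if there are $b\in\CC$ and $0\le k\le N$ such that $\varphi(X)=b^{\dim X}\chi(X,K^{k/N})$ for all $X$.
\end{coro}

The invariance is proved by rounding discrepancies along a weak factorization. For the converse, we extract a divisor whose log discrepancy is divisible by $N$, blow up a hypersurface in it, and contract it in another direction. The degrees of the hypersurface are almost free. Localization on a master space turns this freedom into a differential equation for the universal invariant genus, and the equation forces the underlying elliptic curve to degenerate.

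Two limitations should be pointed out. For $N\ge3$ we do not determine the invariants in dimension less than $16N$, and we do not claim that this bound is sharp. Also, the maps used in the proof extract a divisor, and their sources need not have canonical class divisible by $N$. So the following is left open.

\begin{ques}
Does Theorem \ref{thm-main} remain true in large dimension if one only requires invariance under isomorphisms in codimension one between varieties whose canonical class is divisible by $N$?
\end{ques}

The elliptic genus of level $N$ fails this weaker test as well.

\begin{theo}\label{thm-small}
For each $N\ge2$ there are two smooth projective varieties of dimension $2N$, isomorphic in codimension one and with canonical class divisible by $N$, whose elliptic genera of level $N$ differ. For $N=2$ they are spin fourfolds of signatures $0$ and $2$.
\end{theo}

In \S2, we define $K$-equivalence modulo $N$ and prove that the numbers $\chi(X,K^{k/N})$ are invariant. In \S3, we derive the blow-up formula for a genus from a master space. In \S4, we construct our birational maps and compute the relations they impose. In \S5, we solve these relations and prove Theorem \ref{thm-main} and Corollary \ref{cor-genus}. The Appendix contains the proof of Theorem \ref{thm-small}.

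\section{$K$-equivalence modulo $N$}

In this section, we set up the problem and prove the first statement of Theorem \ref{thm-main}. Throughout the paper we fix $N\ge 2$. Varieties are smooth, connected and projective over $\CC$, and we use additive notation for line bundles when no confusion can arise.

\subsection{Definition and examples}

\begin{defi}\label{def-KN}
A birational map $X\dashrightarrow X'$ is a \emph{$K$-equivalence modulo $N$} if, for a common resolution $X\leftarrow W\to X'$, all coefficients of the divisor $K_{W/X}-K_{W/X'}$ are divisible by $N$.
\end{defi}

On a higher resolution this divisor is replaced by its pull-back, so the condition is independent of $W$. For a prime divisor $F$ on $W$, let
\[
a_X(F)=1+\operatorname{mult}_F K_{W/X}
\]
be its log discrepancy. The condition says that $a_X(F)\equiv a_{X'}(F)\bmod N$ for every divisor $F$ over $X$.

\begin{exam}\label{ex-blowup}
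The blow-up of a smooth center of codimension $r\equiv1\bmod N$ is a $K$-equivalence modulo $N$, since its relative canonical divisor is $r-1$ times the exceptional divisor.
\end{exam}

\begin{exam}
Let $X\dashrightarrow X'$ be an isomorphism in codimension one and suppose $K_X\sim NL$ for a divisor $L$. Let $L'$ be the strict transform of $L$, and let $\pi,\pi'$ be the two projections from $W$. Then
\[
K_{W/X}-K_{W/X'}\sim N(\pi'^*L'-\pi^*L).
\]
Both sides are $\pi$-exceptional, so they are equal. Hence the map is a $K$-equivalence modulo $N$.
\end{exam}

Let $\Omega$ be the complex cobordism ring tensored with $\QQ$, graded by complex dimension. It is spanned by classes of varieties, and the Chern numbers in dimension $n$ form the dual of $\Omega_n$. Let $J\subset\Omega$ be the span of the classes $[X]-[X']$ of all $K$-equivalences modulo $N$. The product of such a map with a fixed variety is again such a map, so $J$ is an ideal. We put
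\[
R=\Omega/J .
\]
The invariant Chern numbers in dimension $n$ form the dual of $R_n$.

\subsection{The invariants}

We use the weak factorization theorem in the following form.

\begin{theo}[{\cite[Theorem 0.3.1]{AKMW}}]\label{thm-wf}
Let $V$ and $V'$ be varieties containing a common dense open set $U$ whose complements are simple normal crossing divisors. Then $V$ and $V'$ are connected by a chain of blow-ups and blow-downs along smooth irreducible centers disjoint from $U$. Each variety in the chain is smooth and projective, and its birational map to $V$ or to $V'$ is a morphism. In each of them the complement of $U$ is a simple normal crossing divisor, with which the center has normal crossings.
\end{theo}

The rounding in the next proof is modeled on the treatment of fractional divisors in \cite{EV}. The idea of extending a genus to pairs and checking it along a factorization is that of \cite{BL,Wa}.

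\begin{prop}\label{prop-inv}
If $X\dashrightarrow X'$ is a $K$-equivalence modulo $N$, then $\chi(X,K^{k/N})=\chi(X',K^{k/N})$ for $0\le k\le N$.
\end{prop}

\begin{proof}
The cases $k=0$ and $k=N$ differ by a sign, so we may assume $c=k/N\in(0,1]$. For a divisor $F$ over $X$, let $\gamma(F)\in(0,1]$ be congruent to $c\,a_X(F)$ modulo $\ZZ$. By hypothesis we get the same number from $a_{X'}(F)$. For a variety $V$ with a birational morphism to $X$ or to $X'$, put
\[
D_V=cK_V-\sum_{F\subset V}(\gamma(F)-c)F,\qquad I(V)=\int_V e^{D_V}\td(V).
\]
Only exceptional divisors contribute to the sum. In particular $I(X)=\chi(X,K^c)$ and $I(X')=\chi(X',K^c)$.

Let $\pi:\tilde V\to V$ be the blow-up of a smooth irreducible center $Z$ of codimension $r\ge2$, with exceptional divisor $F$. Suppose that the exceptional divisors of $V$ are among the components of a simple normal crossing divisor which has normal crossings with $Z$. Let $F_1,\dots,F_s$ be the components that contain $Z$, so that $s\le r$. The log discrepancies over the variety to which $V$ maps satisfy
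\[
a(F)=\sum_{i=1}^s a(F_i)+r-s .
\]
From $K_{\tilde V}=\pi^*K_V+(r-1)F$ we get
\[
D_{\tilde V}=\pi^*D_V+mF,\qquad m=\Bigl(\sum_{i=1}^s\gamma(F_i)+c(r-s)\Bigr)-\gamma(F).
\]
The formula for $a(F)$ shows that $m$ is an integer. The term in parentheses lies in $(0,r]$ and $\gamma(F)$ lies in $(0,1]$. Hence $0\le m\le r-1$, and therefore $R\pi_*\cO(mF)=\cO_V$. By Grothendieck--Riemann--Roch, $\pi_*(e^{mF}\td(\tilde V))=\td(V)$. Thus $I(\tilde V)=I(V)$.

Let $U$ be a dense open set on which $X\dashrightarrow X'$ is an isomorphism. By Hironaka's principalization theorem, a sequence of blow-ups of the above kind, with centers disjoint from $U$, leads from $X$ to a variety $V$ that dominates $X'$ and in which the complement of $U$ is a simple normal crossing divisor. In the same way we obtain $V'$ from $X'$. Then $I(X)=I(V)$ and $I(X')=I(V')$, and Theorem \ref{thm-wf} gives $I(V)=I(V')$.
\end{proof}

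\section{The master space and the blow-up formula}

In this section, we recall how a genus changes under a blow-up, and we record what we need about the complex elliptic genus.

\subsection{The blow-up formula}

A genus with values in a $\QQ$-algebra $A$ is a ring homomorphism $\varphi:\Omega\to A$. It is given by a series $f(x)=x+\cdots\in A[\![x]\!]$, its exponential, through
\[
\varphi(X)=\int_X\varphi(T_X),\qquad \varphi(T_X)=\prod_i\frac{x_i}{f(x_i)},
\]
where the $x_i$ are the Chern roots of $T_X$. Define
\begin{equation}\label{eq-B}
B_r(n_1,\dots,n_r)=-\res_t\frac1{f(t)\prod_{i=1}^r f(n_i-t)}\ \in A[\![n_1,\dots,n_r]\!].
\end{equation}
Here we expand in the $n_i$, with Laurent series in $t$ as coefficients, and take the coefficient of $t^{-1}$. By Lagrange interpolation this is the same as summing the residues at $t=0,n_1,\dots,n_r$. In particular,
\begin{equation}\label{eq-B2}
B_2(n_1,n_2)=\frac1{f(n_1)f(n_2-n_1)}+\frac1{f(n_2)f(n_1-n_2)}-\frac1{f(n_1)f(n_2)} .
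\end{equation}

The next formula is known; compare \cite[Chapter 3]{Ho}. We include a proof by localization on a master space in the sense of \cite{Th}.

\begin{lemm}\label{lem-blowup}
Let $Z\subset X$ be a smooth subvariety whose normal bundle has Chern roots $n_1,\dots,n_r$. Then
\[
\varphi(\Bl_ZX)-\varphi(X)=\int_Z\varphi(T_Z)\,B_r(n_1,\dots,n_r).
\]
\end{lemm}

\begin{proof}
Let $M=\Bl_{Z\times\{0\}}(X\times\PP^1)$, with $\CC^*$ acting on $\PP^1$ with weight $1$ at $0$. The fixed locus has three parts. Two of them are the divisors $\Bl_ZX$ and $X\times\{\infty\}$, with normal weights $1$ and $-1$. The third is a copy of $Z$, whose normal bundle has equivariant Chern roots $t,n_1-t,\dots,n_r-t$.

The equivariant integral of $\varphi(T_M)$ is a power series in $t$, so its residue is zero. We compute it by the localization formula \cite{AB}. A fixed divisor $D$ with equivariant normal class $e\pm t$ contributes
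\[
\res_t\int_D\frac{\varphi(T_D)}{f(e\pm t)}=\pm\varphi(D),
\]
because derivatives of $1/f$ have no residue. The copy of $Z$ contributes $-\int_Z\varphi(T_Z)B_r$. The three contributions add up to zero.
\end{proof}

\subsection{The complex elliptic genus}

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice, let $z$ be a point outside the lattice, and let $\alpha$ be a parameter. The complex elliptic genus \cite{Kr,Ho} has the exponential $f$ given by
\begin{equation}\label{eq-ell}
\frac1{f(x)}=e^{(\alpha-\zeta(z))x}\,\frac{\sigma(z+x)}{\sigma(z)\sigma(x)} .
\end{equation}
Equivalently, $x/f(x)=1+\alpha x+\cdots$ and
\begin{equation}\label{eq-logf}
-(\log f)''(x)=\wp(x)-\wp(z+x).
\end{equation}
Put $w_j=\wp^{(j)}(z)$. Then $g_2=12w_0^2-2w_2$ and $g_3=4w_0^3-g_2w_0-w_1^2$. Differentiating $\wp''=6\wp^2-g_2/2$ gives
\begin{equation}\label{eq-rec}
w_{j+2}=6\sum_{i=0}^j\binom ji w_iw_{j-i},\qquad j\ge1 .
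\end{equation}
Thus $f$ has coefficients in the graded polynomial ring
\[
\Lambda=\QQ[\alpha,w_0,w_1,w_2],\qquad \deg\alpha=1,\quad \deg w_j=j+2 .
\]

\begin{theo}[{\cite[Theorem 4.1]{To}}]\label{thm-totaro}
The complex elliptic genus $\Omega\to\Lambda$ is surjective. Its kernel is spanned by the classes $[X]-[X']$, where $X$ and $X'$ are related by a classical flop.
\end{theo}

Classical flops are $K$-equivalences. Hence $R$ is a quotient of $\Lambda$, and the genus $\Omega\to R$ has the image of \eqref{eq-ell} as its exponential.

We need two computations in $\Lambda$. The first is the classical addition formula
\begin{equation}\label{eq-add}
\frac{f(u+v)}{f(u)f(v)}=\zeta(u)+\zeta(v)+\zeta(z)-\zeta(z+u+v).
\end{equation}
To check it, note that for general $v$ both sides are elliptic in $u$, with simple poles at $0$ and $-z-v$ only. Both have the expansion $1/u+\zeta(v)+\zeta(z)-\zeta(z+v)+O(u)$, so they are equal. The values of $(\alpha,w_0,w_1,w_2)$ that come from lattices are Zariski dense, so \eqref{eq-add} is also an identity of series over $\Lambda$.

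The second computation concerns the element
\[
\beta=B_{N+1}(0,\dots,0)\in\Lambda_{N+1}.
\]
It is the change of the genus under the blow-up of a point in dimension $N+1$.

\begin{lemm}\label{lem-deg}
Modulo $(w_1,w_2)$, and with $w_0=b^2/12$, we have
\[
\frac1{f(x)}=\frac{b\,e^{\alpha x}}{2\sinh(bx/2)},\qquad
\beta=-\frac{N^{N+1}}{(N+1)!}\,\Gamma,\qquad
\Gamma=\prod_{k=0}^N\Bigl(\alpha-\Bigl(\frac12-\frac kN\Bigr)b\Bigr).
\]
The further specialization $(\alpha,b)=(\frac12-c,1)$ is the genus $\chi(X,K^c)$.
\end{lemm}

\begin{proof}
When $w_1=w_2=0$, the recursion \eqref{eq-rec} shows that the series $\wp(z+x)$ is the constant $w_0$. Moreover $g_2=12w_0^2$ and $g_3=-8w_0^3$, so that
\[
\wp(x)=w_0+\frac{b^2}{4\sinh^2(bx/2)} .
\]
Now \eqref{eq-logf} gives the formula for $f$, and the last statement follows from it. By \eqref{eq-B},
\[
\beta=(-1)^N\res_t e^{-N\alpha t}\Bigl(\frac b{2\sinh(bt/2)}\Bigr)^{N+2}.
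\]
Riemann--Roch on $\PP^{N+1}$ gives the identity
\[
\res_t\frac{e^{\lambda t}}{(2\sinh(t/2))^{N+2}}=\frac1{(N+1)!}\prod_{k=0}^N\Bigl(\lambda+\frac N2-k\Bigr)
\]
of polynomials in $\lambda$. Rescaling $t$ and putting $\lambda=-N\alpha/b$ yields the formula for $\beta$.
\end{proof}

Replacing $k$ by $N-k$ shows that $\Gamma$ is even in $b$, so $\Gamma\in\QQ[\alpha,b^2]$.

\section{Elementary transformations}

In this section, we construct $K$-equivalences modulo $N$ that depend on two integer parameters, and we extract one relation in $R$ in each dimension $\ge 2N-1$.

\subsection{The construction}

We use the classical elementary transformation of $\PP^1$-bundles, in the form in which it describes mutations in \cite{GHK}. For a vector bundle $V$, we write $\overline V$ for the projective bundle of lines in $V\oplus\cO$. It is the union of the total space of $V$ and a divisor at infinity.

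Let $S$ be an abelian variety of dimension $s\ge0$ with a very ample class $\theta$. Let $P_1$ and $P_2$ be two copies of $\PP^{N-1}$, with hyperplane classes $x$ and $y$, and put $E=P_1\times P_2\times S$. For integers $p\ge0$ and $q\ge2$, consider the line bundles
\[
u=-x+py,\qquad v=qx+y+\theta
\]
on $E$. Their sum $u+v=(q-1)x+(p+1)y+\theta$ is very ample. We choose a section $h$ of $u+v$ with smooth zero divisor $Z\subset E$. Let
\[
X=\overline{\cO(py)^{\oplus N}}\longrightarrow P_2\times S,\qquad
X_0=\overline{\cO(-qx-\theta)^{\oplus N}}\longrightarrow P_1\times S .
\]
Both have dimension $2N-1+s$. The divisor at infinity of $X_0$ is a copy of $E$ with normal bundle $v$. We view $Z$ as a subvariety of this divisor and define
\[
X'=\Bl_ZX_0 .
\]

\begin{lemm}\label{lem-elem}
The varieties $X$ and $X'$ are $K$-equivalent modulo $N$.
\end{lemm}

\begin{proof}
The blow-ups of $X$ and $X_0$ along their zero sections, which have codimension $N$, are the $\PP^1$-bundles $\overline{\cO(u)}$ and $\overline{\cO(-v)}$ over $E$. The exceptional divisors are the zero sections of these $\PP^1$-bundles.

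Multiplication by $h$ is a map $\cO(-v)\to\cO(u)$, and it defines a birational map between the two $\PP^1$-bundles. Let $W$ be the closure of its graph. In local fiber coordinates the map is $\eta=h\xi$. Hence $W$ is the blow-up of $\overline{\cO(u)}$ along $\{\eta=h=0\}$, and also the blow-up of $\overline{\cO(-v)}$ along $\{\xi^{-1}=h=0\}$. The two zero sections have the same strict transform $E_0\subset W$. Let $F\subset W$ be the exceptional divisor over $\{\eta=h=0\}$.

The first description of $W$ gives
\[
K_{W/X}=(N-1)(E_0+F)+F=(N-1)E_0+NF.
\]
The second shows that $W$ is the blow-up of $X'$ along the zero section of $X_0$, which is disjoint from $Z$. Thus $K_{W/X'}=(N-1)E_0$. The difference is $NF$.
\end{proof}

\subsection{The relations}

\begin{prop}\label{prop-rel}
In $R$ we have $\beta=0$, and $w_j=0$ for all $j\ge 2N-3$.
\end{prop}

\begin{proof}
The vanishing of $\beta$ follows from Lemma \ref{lem-blowup} and Example \ref{ex-blowup}.

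Let $\varphi:\Omega\to R$ be the quotient map. By Lemma \ref{lem-elem}, $\varphi(X)=\varphi(X')$. The normal bundle of $Z$ in $X_0$ has Chern roots $u+v$ and $v$, and the push-forward of $\varphi(T_Z)$ to $E$ is $\varphi(T_E)f(u+v)$. So Lemma \ref{lem-blowup} gives
\begin{equation}\label{eq-pq}
\varphi(X)-\varphi(X_0)=\int_E\varphi(T_E)\,G(-x+py,\;qx+y+\theta),
\end{equation}
where $G$ is the power series
\[
G(u,v)=f(u+v)B_2(u+v,v)=\frac1{f(-u)}+\frac{f(u+v)}{f(u)f(v)}-\frac1{f(v)} .
\]
The second equality is \eqref{eq-B2}.

The variety $X$ does not depend on $q$, and $X_0$ does not depend on $p$. The right hand side of \eqref{eq-pq} is a polynomial in $p$ and $q$. Since \eqref{eq-pq} holds for all $p\ge0$ and $q\ge2$, this polynomial has no monomial divisible by $pq$. As $N\ge2$, the coefficient of $p^{N-1}q^{N-1}$ vanishes.

This monomial comes with the factor $y^{N-1}x^{N-1}$, the class of a point of $P_1\times P_2$. To compute its coefficient we may therefore set $x=y=0$ in all other factors. Since $T_S$ is trivial, the coefficient is
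\[
\frac{\int_S\theta^s}{(N-1)!^2\,s!}\;\bigl(\partial_u^{N-1}\partial_v^{N-1+s}G\bigr)(0,0).
\]
By \eqref{eq-add}, $\partial_u\partial_vG=\wp'(z+u+v)$. Hence the displayed derivative is $w_{2N-3+s}$, and it vanishes for every $s\ge0$.
\end{proof}

\section{The invariant Chern numbers}

In this section, we solve the relations of Proposition \ref{prop-rel}. Put $m=2N-3$ and
\[
I=(\beta,w_m,w_{m+1},\dots)\subset\Lambda,\qquad A=\Lambda/I,\qquad \fn=(w_1,w_2)A .
\]
Then $R$ is a quotient of $A$. By \eqref{eq-rec}, every $w_j$ with $j\ge1$ lies in $(w_1,w_2)$. So Lemma \ref{lem-deg} gives
\begin{equation}\label{eq-red}
A/\fn=\QQ[\alpha,b^2]/(\Gamma).
\end{equation}
If $N=2$, then $m=1$ and $\fn=0$. For larger $N$ we show that $\fn$ vanishes in high degrees.

\begin{lemm}\label{lem-fin}
The ideal $\fn$ is nilpotent and has finite dimension over $\QQ$.
\end{lemm}

\begin{proof}
Let $\mathfrak p$ be a prime ideal of $A$. Over the domain $A/\mathfrak p$, the series $P(x)=\sum_jw_jx^j/j!$ is a polynomial and satisfies $P''=6P^2-g_2/2$. Comparing degrees shows that $P$ is constant. Hence $w_1,w_2\in\mathfrak p$. Thus $\fn$ is nilpotent.

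Modulo $\fn^2$, the recursion \eqref{eq-rec} reads $w_{j+2}\equiv12w_0w_j$ for $j\ge1$. Therefore
\[
0=w_{2N-3}\equiv(12w_0)^{N-2}w_1,\qquad 0=w_{2N-2}\equiv(12w_0)^{N-2}w_2 .
\]
This says that $w_0^{N-2}\fn\subset\fn^2$. Since $\fn$ is nilpotent, $w_0^M\fn=0$ for some $M$.

In $A/(w_0^M)$ the elements $w_0,w_1,w_2$ are nilpotent. So is $\alpha$, because $\beta$ is congruent to a nonzero multiple of $\alpha^{N+1}$ modulo $(w_0,w_1,w_2)$. Hence $A/(w_0^M)$ has finite dimension. As $\fn$ is a finitely generated module over this ring, it has finite dimension too.
\end{proof}

The next step is a standard degree estimate for graded rings of dimension one.

\begin{lemm}\label{lem-bound}
We have $\fn_n=0$ for $n>16N-20$.
\end{lemm}

\begin{proof}
If $j\ge 2m-1$, each term on the right of \eqref{eq-rec} has a factor $w_i$ with $m\le i\le j$. By induction, $I$ is generated by $\beta,w_m,\dots,w_{2m}$. These have degree at most $d=2m+2=4N-4$.

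Let $T=\QQ[\alpha,t_0,t_1,t_2]$ with the standard grading and maximal graded ideal $\fm$. We embed $\Lambda$ in $T$ by $w_j\mapsto t_j^{j+2}$ for $j=0,1,2$. Then $T$ is a finite free $\Lambda$-module with a basis containing $1$, so $A$ embeds in $T/IT$. By Lemma \ref{lem-fin}, the image of $\fn$ lies in the local cohomology module $H^0_\fm(T/IT)$.

By \eqref{eq-red} and Lemma \ref{lem-fin}, $A$ has Krull dimension one. Hence $IT$ has height three. Being generated in degrees at most $d$, it contains a regular sequence of three forms of degree $d$. Let $C$ be the quotient of $T$ by this sequence. Then $C$ is a complete intersection of dimension one, so
\[
H^0_\fm(C)=0,\qquad H^1_\fm(C)_n=0\quad\text{for }n>3d-4 .
\]
The ideal $IC$ is a quotient of a sum of modules $C(-e)$ with $e\le d$, and $H^1_\fm$ is right exact on $C$-modules. Thus $H^1_\fm(IC)_n=0$ for $n>4d-4$. Finally, the exact sequence
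\[
0\longrightarrow IC\longrightarrow C\longrightarrow T/IT\longrightarrow0
\]
embeds $H^0_\fm(T/IT)$ in $H^1_\fm(IC)$. Since $4d-4=16N-20$, the lemma follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The first statement is Proposition \ref{prop-inv}. Suppose $N=2$ or $n\ge16N$. Then $\fn_n=0$. An invariant Chern number is a linear form on $R_n$, hence on $A_n$. By \eqref{eq-red}, it is a linear form on the degree $n$ part of $\QQ[\alpha,b^2]/(\Gamma)$.

By Lemma \ref{lem-deg}, the number $\chi(X,K^{k/N})$ is the evaluation at $(\alpha,b)=(\frac12-\frac kN,1)$. Suppose a homogeneous element of $\QQ[\alpha,b^2]$ vanishes at these $N+1$ points. Then it is divisible in $\QQ[\alpha,b]$ by each of the distinct linear factors of $\Gamma$, and hence by $\Gamma$. The quotient is even in $b$, since $\Gamma$ is. So the element is zero in $\QQ[\alpha,b^2]/(\Gamma)$. Therefore the $N+1$ evaluations span the dual of $A_n$.
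\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-genus}]
The genera in the statement are invariant by Proposition \ref{prop-inv}. Conversely, an invariant genus is a ring homomorphism $R\to\CC$, and so gives a homomorphism $A\to\CC$. It kills the nilpotent ideal $\fn$. By \eqref{eq-red}, it is the evaluation at a point $(\alpha,b)\in\CC^2$ with $\alpha=(\frac12-\frac kN)b$ for some $k$. By homogeneity and Lemma \ref{lem-deg}, it equals $b^{\dim X}\chi(X,K^{k/N})$.
\end{proof}

\begin{rema}
Counting monomials in \eqref{eq-red} shows that for $n\ge16N$ the space of invariant Chern numbers has dimension $\lfloor N/2\rfloor+1$ if $n$ is even, and $\lceil N/2\rceil$ if $n$ is odd. For $K$-equivalence itself the corresponding space is dual to $\Lambda_n$, whose dimension grows cubically in $n$.
\end{rema}

\appendix

\section{Isomorphisms in codimension one}

In this section, we prove Theorem \ref{thm-small}. We use one fact about the elliptic genus of level $N$ \cite{Hi}. At suitable cusps its value on a variety of dimension $n$ is $\chi_y/(1+y)^n$, where $-y$ is a primitive $N$-th root of unity. It thus suffices to find two varieties with different $\chi_y$ at such $y$. For $N=2$ this number is $\chi_1$, the signature.

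Let $(\CC^*)^2$ act on coordinates $x_1,\dots,x_N$ with weight $(1,0)$, on $t_1,t_2$ with weight $(0,1)$, and on $w$ with weight $(1,1)$. Put
\[
Q=\{t\ne0,\ (x,w)\ne0\}/(\CC^*)^2,\qquad Q'=\{x\ne0,\ (t,w)\ne0\}/(\CC^*)^2 .
\]
Then $Q$ is a $\PP^N$-bundle over $\PP^1$, and $Q'$ is a $\PP^2$-bundle over $\PP^{N-1}$. They share the open set $\{x\ne0,\ t\ne0\}$, whose complements have codimension $N$ in $Q$ and $2$ in $Q'$. On both, the anticanonical bundle is $\cO(N+1,3)$.

On each of $Q$ and $Q'$, consider the vector bundle of rank $N+1$ and the section
\[
V=\cO(0,1)^{\oplus2}\oplus\cO(3,1)\oplus\cO(1,0)^{\oplus(N-2)},
\]
\[
\psi=\bigl(t_1,\ t_2,\ w(x_1^2-x_N^2),\ x_2,\dots,x_{N-1}\bigr).
\]
The determinant of $V$ is the anticanonical bundle. The section $\psi$ has no zero on $Q$. On $Q'$ it has exactly two zeros, and they are transversal.

On the bundle $\PP(V^\vee)$ of lines in $V^\vee$, the section $\psi$ defines a section of $\cO(1)$. Let $Y\to Q$ and $Y'\to Q'$ be its zero loci. They are smooth by transversality, connected, and of dimension $2N$. The canonical bundle of $\PP(V^\vee)$ is $\cO(-N-1)$. By adjunction, $K_Y$ and $K_{Y'}$ are the restrictions of $\cO(-N)$, so they are divisible by $N$.

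All fibers of $Y\to Q$ and $Y'\to Q'$ are $\PP^{N-1}$, except for two fibers $\PP^N$ of $Y'$ over the zeros of $\psi$. These two fibers have codimension $N\ge2$. The varieties $Y$ and $Y'$ agree over $\{x\ne0,\ t\ne0\}$, so they are isomorphic in codimension one.

The $\chi_y$-genus is additive over stratifications and multiplicative in Zariski locally trivial fibrations. Let $-y$ be a primitive $N$-th root of unity. Then $\chi_y(\PP^{N-1})=0$ and $\chi_y(\PP^N)=1$. Therefore
\[
\chi_y(Y)=0,\qquad \chi_y(Y')=2 .
\]
This proves Theorem \ref{thm-small}. \qed

\begin{rema}
For these values of $y$, the genus $\chi_y$ is invariant under $K$-equivalences and under blow-ups along centers of codimension $1$ modulo $N$. Hence $Y\dashrightarrow Y'$ is not a composition of such maps and their inverses.
\end{rema}

\end{document}
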